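\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Stokes systems in non-divergence form]
{Stokes systems in non-divergence form with VMO$_x$ coefficients and generalized Newtonian fluids in critical spaces}
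\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted $L_p(L_q)$-estimates of $u_t$, $D^2u$ and $\nabla\pi$, for all $p,q\in(1,\infty)$, and unique solvability for non-stationary Stokes systems in non-divergence form with the no-slip condition, on the half space and on bounded $C^{1,1}$ domains. The viscosity is a fourth-order tensor which is only measurable in time and has small mean oscillation in space. As an application, we solve the equations of generalized Newtonian fluids with bounded tangent viscosity for data in the critical space $B^{1+d/q}_{q,p}$, in which the velocity gradient may be unbounded, and we obtain a continuation criterion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Stokes system
\begin{equation}\label{prob}
\begin{cases}
u_t-A^{\alpha\beta}(t,x)D_{\alpha\beta}u+\nabla\pi=f,\quad \Div u=0 & \text{in } (0,T)\times\Omega,\\
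u=0 & \text{on } (0,T)\times\partial\Omega,\\
u(0,\cdot)=0 & \text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^d$, $d\ge2$, and each $A^{\alpha\beta}$ is a real $d\times d$ matrix. The coefficients belong to Krylov's class: they are measurable in $t$, and their oscillation in $x$ is small on average over parabolic cylinders. Systems with such a tensor structure arise when the equations of a fluid with shear-dependent viscosity are linearized.

In Theorems \ref{thm:half} and \ref{thm:domain} we show that \eqref{prob} is uniquely solvable, with $u_t$, $D^2u$ and $\nabla\pi$ in $L_p(L_q)$, for all $p,q\in(1,\infty)$ and with Muckenhoupt weights in time. To our knowledge, such estimates up to a no-slip boundary are not in the literature even for tensors which depend measurably on $t$ alone.

The obstacle is that solutions are not locally regular at the boundary; see Kang \cite{Kang}, Seregin and \v Sver\'ak \cite{SS}, and Chang and Kang \cite{CK}. For instance, let $U_t-D_d^2U=c(t)$ and $U(t,0)=0$. The shear flow $u=U(t,x_d)e_1$ with $\pi=-c(t)x_1$ solves the homogeneous Stokes system, and $D_d^2U(t,0)=-c(t)$ is arbitrary. Thus the local H\"older estimate for $D^2u$, on which perturbation arguments usually rest, is false even if the pressure is allowed on its right-hand side.

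Our starting point is the scheme used by Dong and Gallarati \cite{DG} for parabolic equations with Lopatinskii--Shapiro conditions, which builds on \cite{Kry,DK11,DK18}. One splits off the solution of a problem with frozen coefficients, estimates the mean oscillation of only some of the derivatives, and recovers the pure normal derivative from the equation. One localizes only for $p=q$, but with weights in time, and reaches $p\ne q$ by extrapolation. For \eqref{prob} only the tangential derivatives $D'^2u$ admit a mean oscillation estimate, and the equation does not return the others, because it contains the unknown pressure. The main new step is Lemma \ref{lem:red}, which nevertheless bounds $u_t$, $D^2u$ and $\nabla\pi$ by $f$ and $D'^2u$. It rests on a stretched reflection and on a commutator estimate, Lemma \ref{lem:comm}. The theorem of Coifman, Rochberg and Weiss \cite{CRW} does not suffice here, since $A(t,\cdot)$ need not be small in BMO at individual times.

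Earlier work on \eqref{prob} follows two lines. The first uses potentials and operator theory. For constant viscosity see Solonnikov \cite{Sol77}, Giga and Sohr \cite{GS}, Fr\"ohlich \cite{Fro} and, for the Stokes operator on $C^1$ domains, Liang \cite{Liang}. Variable viscosity was treated by Solonnikov \cite{Sol01}, Abels and Terasawa \cite{AT}, Bothe and Pr\"uss \cite{BP}, and Pr\"uss and Simonett \cite{PS}. These authors cover the no-slip condition, but their coefficients are continuous in all variables.

The second line uses mean oscillation estimates and reaches Krylov's class. Dong and Phan \cite{DP} obtained interior estimates. Dong, Kim and Phan \cite{DKP} obtained estimates at a flat boundary under the Lions slip condition, which permits reflection. Dong and Kwon \cite{DKw} proved weighted solvability in the whole space. These works, which are the closest to ours, assume the diagonal structure $a^{\alpha\beta}(t,x)D_{\alpha\beta}u$ with scalar $a^{\alpha\beta}$ and use the vorticity equation. Our result has the coefficient regularity of the second line, together with the boundary condition and the tensor structure of the first.

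Theorem \ref{thm:fluid} applies the linear theory to generalized Newtonian fluids with bounded tangent viscosity, such as shear-thinning Carreau fluids. The local theory of \cite{BP} allows more general stress laws, but requires $u_0\in W^{2-2/p}_p$ with $p>d+2$, so that $Du_0$ is H\"older continuous. We reach the borderline $p=d+2$ and, more generally, the scaling-critical spaces $B^{1+d/q}_{q,p}$. We also show that a solution can break down only if the velocity becomes unbounded or the strain rate develops a definite amount of oscillation at arbitrarily small scales.

Section \ref{sec:prelim} collects notation and known results, and Section \ref{sec:main} contains the assumptions and the theorem for the half space. Three auxiliary lemmas are proved in Section \ref{sec:aux}, and the theorem in Section \ref{sec:proof}. Sections \ref{sec:domain} and \ref{sec:fluid} deal with bounded domains and with the nonlinear problem.

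\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and notation}
We write $x=(x',x_d)$, $\R^d_+=\{x_d>0\}$ and $u=(u',u_d)$. The symbols $D'$, $\Delta'$ and $\Div'$ refer to the variables $x'$. We put $\Omega_T=(0,T)\times\Omega$, $\Omega_r(x)=\Omega\cap B_r(x)$ and $Q_r(t,x)=(t-r^2,t)\times B_r(x)$. A superscript $+$ denotes intersection with $\{x_d>0\}$. The average of $F$ over $E$ is $(F)_E$, and $\osc(F,E)=(|F-(F)_E|)_E$. Throughout, $T$ is finite.

For a function $a$ on $\Omega_T$ and $R\in(0,\infty]$, let
\[
a^\sharp_R=\sup\frac1{r^2}\int_{I\cap(0,T)}\fint_{\Omega_r(x)}\big|a(t,y)-(a(t,\cdot))_{\Omega_r(x)}\big|\,dy\,dt,
\]
where the supremum is over $x\in\overline\Omega$, $0<r<R$, and intervals $I$ of length $r^2$. Up to a factor $2$, the spatial average is the best function of $t$ to subtract. Hence even reflections and bi-Lipschitz changes of $x$ increase such oscillations at most by a constant factor.

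For a weight $\omega$ on $\R$ let $L_{p,q,\omega}(\Omega_T)=L_p((0,T),\omega\,dt;L_q(\Omega))$. The space $W^{1,2}_{p,q,\omega}$ consists of all $u$ with $u,Du,D^2u,u_t\in L_{p,q,\omega}$, and
\[
\cW_{p,q,\omega}(\Omega_T)=\{u\in W^{1,2}_{p,q,\omega}(\Omega_T):\ \Div u=0,\ u|_{\partial\Omega}=0,\ u(0,\cdot)=0\}.
\]
We drop $p$ if $p=q$ and drop $\omega$ if $\omega\equiv1$. A \emph{solution in} $\cW_{p,q,\omega}$ is a pair $(u,\pi)$ with $u\in\cW_{p,q,\omega}$ and $\nabla\pi\in L_{p,q,\omega}$. Uniqueness refers to $(u,\nabla\pi)$. We set
\[
e(u,\pi)=|u_t|+|D^2u|+|\nabla\pi|,\qquad \cL u=A^{\alpha\beta}D_{\alpha\beta}u .
\]

\subsection{$A_p$-weights}
Let $[\omega]_p=\sup_I(\omega)_I(\omega^{-1/(p-1)})_I^{p-1}$, the supremum being over intervals, and write $\omega\in A_p$ if it is finite. If $[\omega]_p\le K_0$, then $\omega\in A_{p/\sigma}$ for some $\sigma\in(1,p)$, where $\sigma$ and $[\omega]_{p/\sigma}$ are controlled by $p$ and $K_0$.

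Let $M_t$ and $M_x$ be the uncentered maximal operators in $t$ and $x$, and let $\cM_\sigma F=(M_tM_x|F|^\sigma)^{1/\sigma}$. This function dominates $(|F|^\sigma)^{1/\sigma}_{I\times B}$ on $I\times B$, for any interval $I$ and any ball $B$. The operator $\cM_\sigma$ is bounded on $L_{q,\omega}$ if $\sigma<q$ and $\omega\in A_{q/\sigma}$. For $u\in\cW_{p,q,\omega}$ with $\omega\in A_p$ we have $\|u(t)\|_{L_q}\le TM_t(\|u_t\|_{L_q})(t)$. So $\|u_t\|+\|D^2u\|$ is an equivalent norm on that space.

Let $F^\#(t,x)$ be the supremum of $\osc(F,Q)$ over the cylinders $Q$ containing $(t,x)$. The Fefferman--Stein theorem \cite[Theorem 2.3]{DK18} gives
\begin{equation}\label{eq:FS}
\|F\|_{L_{q,\omega}}\le N(d,q,[\omega]_q)\|F^\#\|_{L_{q,\omega}},\qquad F\in L_{q,\omega}.
\end{equation}
This holds on $\R^{d+1}$, and also on $(-\infty,T)\times\R^d_+$ with the cylinders $Q_r^+(t_0,x_0)$, $t_0\le T$, $x_0\in\overline{\R^d_+}$.

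We use Rubio de Francia's theorem in the following form. See \cite[Theorem 2.5]{DK18}, and \cite[Theorem 3.9]{CMP} for the convention on finiteness.

\begin{theorem}\label{thm:extr}
Let $p,q\in(1,\infty)$ and $[\omega]_p\le K_0$. There is $\Lambda=\Lambda(p,q,K_0)$ with the following property. Let $F,G\in L_p(\omega)$. Suppose that $\|F\|_{L_q(\tilde\omega)}\le N\|G\|_{L_q(\tilde\omega)}$ for every $\tilde\omega$ with $[\tilde\omega]_q\le\Lambda$ for which the left-hand side is finite. Then $\|F\|_{L_p(\omega)}\le4N\|G\|_{L_p(\omega)}$.
\end{theorem}

\subsection{Parabolic systems and the Stokes operator}

\begin{lemma}\label{lem:DK}
Let $p,q\in(1,\infty)$ and $[\omega]_p\le K_0$. Let $a$ be a $(d-1)\times(d-1)$ matrix function on $(0,T)\times\R^d$ with $|a|\le K$ and $a\eta\cdot\eta\ge\nu|\eta|^2$. There are $\rho_0,N>0$, depending only on $d,\nu,K,p,q,K_0$, such that if $a^\sharp_\infty\le\rho_0$, then
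\[
\|Z_t\|_{L_{p,q,\omega}}+\|D^2Z\|_{L_{p,q,\omega}}\le N\|Z_t-aD_d^2Z-\Delta'Z\|_{L_{p,q,\omega}}
\]
for all $Z\in W^{1,2}_{p,q,\omega}((0,T)\times\R^d)$ with $Z(0,\cdot)=0$.
\end{lemma}

This is a special case of the estimate of Dong and Kim \cite[Section 5]{DK18} for Legendre--Hadamard systems on $\R^{d+1}$. Their estimate has an additional term $\lambda Z$ with $\lambda$ large. Since our smallness condition holds at all radii, scaling allows any $\lambda>0$. Take $a$ to be the identity for $t\notin(0,T)$. Extend $Z$ by zero for $t<0$ and as a solution of $Z_t-\Delta Z+\lambda Z=0$ for $t>T$. Then let $\lambda\to0$.

Let $\Omega$ be $\R^d_+$ or a bounded $C^{1,1}$ domain. The Helmholtz projection $\bP$ onto the solenoidal space $L_{q,\sigma}(\Omega)$ is bounded on $L_q$ \cite[Section III.1]{Galdi}. For a solution of \eqref{prob},
\begin{equation}\label{eq:helm}
u_t=\bP h,\qquad \nabla\pi=(1-\bP)h,\qquad\text{where } h=f+\cL u .
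\end{equation}
The operator $\cA=-\bP\Delta$ with domain $W^2_q\cap W^1_{q,0}\cap L_{q,\sigma}$ is closed, and $-\cA$ generates an analytic semigroup on $L_{q,\sigma}$ \cite{FS}. Let $\bI$ be the tensor for which $\cL=\Delta$.

\begin{lemma}\label{lem:cont}
Let $\omega\in A_p$. Suppose that $\|e(u,\pi)\|_{L_{p,q,\omega}}\le N\|f\|_{L_{p,q,\omega}}$ holds for all solutions in $\cW_{p,q,\omega}$ of \eqref{prob} with the tensors $\tau A+(1-\tau)\bI$, uniformly in $\tau\in[0,1]$. Then \eqref{prob} is uniquely solvable for every $f\in L_{p,q,\omega}$. The same holds if a term $\tau b\cdot\nabla u$ with bounded $b$ is added.
\end{lemma}

\begin{proof}
Let $\tau=0$ and $f\in C_0^\infty((0,T);L_q)$. Duhamel's formula gives a solution in $C^1([0,T];L_q)\cap C([0,T];W^2_q)$. Such $f$ are dense, so the estimate yields solvability for $\tau=0$. Now apply the method of continuity.
\end{proof}

\section{Assumptions and main result}\label{sec:main}

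Fix $\nu\in(0,1]$ and $K\ge d$. We require ellipticity only on solenoidal waves.

\medskip
\noindent\textbf{(E)} The tensor $A=(A^{\alpha\beta}_{ij})$ is real and measurable, its Euclidean norm satisfies $|A|\le K$, and
\[
A^{\alpha\beta}_{ij}\xi_\alpha\xi_\beta\eta_i\eta_j\ge\nu|\xi|^2|\eta|^2\qquad\text{for all }\xi,\eta\in\R^d\text{ with }\xi\cdot\eta=0 .
\]

This condition is preserved by averaging, by rotations, and by interchanging $i$ and $j$. It holds for $\bI$, and we set $A=\bI$ for $t\notin(0,T)$.

\begin{assumption}[$\rho,R_0$]\label{ass}
We have $A^\sharp_{R_0}\le\rho$.
\end{assumption}

On the half space we take $R_0=\infty$, which makes the statement scale invariant. On bounded domains, in Section \ref{sec:domain}, $R_0>0$ will be arbitrary.

\begin{theorem}\label{thm:half}
Let $\Omega=\R^d_+$, $p,q\in(1,\infty)$ and $[\omega]_p\le K_0$. There exist $\rho,N>0$, depending only on $d,\nu,K,p,q,K_0$, such that the following holds under {\rm(E)} and Assumption \ref{ass} $(\rho,\infty)$. For every $f\in L_{p,q,\omega}(\Omega_T)$, problem \eqref{prob} has a unique solution in $\cW_{p,q,\omega}(\Omega_T)$, and
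\begin{equation}\label{eq:main}
\|u_t\|_{L_{p,q,\omega}}+\|D^2u\|_{L_{p,q,\omega}}+\|\nabla\pi\|_{L_{p,q,\omega}}\le N\|f\|_{L_{p,q,\omega}}.
\end{equation}
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

In the first two lemmas, $q\in(1,\infty)$, $[\omega]_q\le K_0$, and $\|\cdot\|$ is the norm of $L_{q,\omega}$.

The first lemma says that a commutator in $x$ is small on functions with one time derivative. The proof adapts Str\"omberg's sharp function argument for commutators, presented in \cite{Jan}.

\begin{lemma}\label{lem:comm}
Let $\cT$ be a Fourier multiplier in $x$ whose symbol satisfies $|D^\gamma m(\xi)|\le N_\gamma|\xi|^{-|\gamma|}$ for all $\gamma$. Let $a$ be a function on $(0,T)\times\R^d$ with $|a|\le K$ and $a^\sharp_\infty\le\rho$. Then, for $W\in W^{1,2}_{q,\omega}((0,T)\times\R^d)$ with $W(0,\cdot)=0$,
\[
\|[\cT,a]D^2W\|\le N\rho^\theta\big(\|W_t\|+\|D^2W\|\big).
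\]
Here $\theta=\theta(d,q,K_0)>0$, and $N$ depends only on $d,q,K,K_0$ and the $N_\gamma$.
\end{lemma}

\begin{proof}
Set $a=0$ for $t\notin(0,T)$. Let $\cR=D_{\alpha\beta}(\partial_t-\Delta)^{-1}$ and $\cS=\cT\cR$. Both operators are bounded on $L_{q,\omega}$ and on $L_s(\R^{d+1})$, $1<s<\infty$. Off the diagonal, each is the convolution with a kernel $1_{t>0}k(t,x)$. The Fourier transform of $k(t,\cdot)$ is $-\xi_\alpha\xi_\beta e^{-t|\xi|^2}$ for $\cR$, and $m(\xi)$ times this for $\cS$. A dyadic decomposition in $\xi$ gives, with $\varrho=|x|+\sqrt t$,
\begin{equation}\label{eq:kernel}
|k|+\varrho|Dk|+\varrho^2|k_t|\le N\varrho^{-d-2},\qquad t>0 .
\end{equation}

Let $g=(W_t-\Delta W)1_{(0,T)}$, so that $D_{\alpha\beta}W=\cR g$ for $0<t<T$. For $\psi\in C_0^\infty((0,T)\times\R^d)$ we have
\[
\langle[\cT,a]D_{\alpha\beta}W,\psi\rangle=\langle g,V\rangle,\qquad V=\cR^*(a\cT^*\psi)-\cS^*(a\psi).
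\]
Put $\omega'=\omega^{1-q'}\in A_{q'}$. Then $V\in L_{q',\omega'}$, and it suffices to bound its norm by $N\rho^\theta\|\psi\|_{L_{q',\omega'}}$. Choose $s>1$ with $s^2<q'$ and $\omega'\in A_{q'/s^2}$.

Fix a cylinder $Q=I\times B$ of radius $r$. Multiplication by a function of $t$ commutes with $\cT^*$. Therefore
\[
V=\cR^*(b\cT^*\psi)-\cS^*(b\psi),\qquad b=a-(a(t,\cdot))_B .
\]
Let $I^j$ and $B^j$ be the concentric dilates of $I$ and $B$ by the factors $4^j$ and $2^j$. Let $\mathcal U$ be $\cR^*$ or $\cS^*$. We claim that
\begin{equation}\label{eq:tails}
\osc(\mathcal UF,Q)\le N\sum_{j\ge1}2^{-j}\Big((|F|^s)^{1/s}_{I^j\times B^j}+(|F|^s)^{1/s}_{I\times B^j}\Big).
\end{equation}
For the part of $F$ in $I^1\times B^1$, use the $L_s$-bound. Now let $(\tau,y)\notin I^j\times B^j$ with $j\ge1$, and consider the oscillation of the kernel as $(t,x)$ ranges over $Q$. If $\tau\notin I$, then $\tau-t$ does not change sign, and \eqref{eq:kernel} bounds this oscillation by $N2^{-j}(2^jr)^{-d-2}$. If $\tau\in I$, it is at most $N(2^jr)^{-d-2}\le N4^{-j}|I\times B^{j+1}|^{-1}$. Summing over the dyadic shells gives \eqref{eq:tails}.

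Let $E$ be $I^j\times B^j$ or $I\times B^j$. Comparing the averages of $a(t,\cdot)$ over $B$ and $B^j$, we get $(|b|)_E\le N2^{j(d+2)}\rho$. Also $|b|\le2K$. Hence, with $\theta=\min\{1/(ss'),1/(2d+4)\}$,
\[
(|b|^{ss'})_E^{1/(ss')}\le N(|b|)_E^\theta\le N2^{j/2}\rho^\theta .
\]
By \eqref{eq:tails} and H\"older's inequality, $V^\#\le N\rho^\theta(\cM_{s^2}\psi+\cM_{s^2}\cT^*\psi)$. The lemma follows from \eqref{eq:FS}.
\end{proof}

We next single out the tangential components of the system in $\R^d_+$. Let $a=(A^{dd}_{ij})_{i,j<d}$. Condition (E) with $\xi=e_d$ gives $a\eta\cdot\eta\ge\nu|\eta|^2$. Since $D_d^2u_d=-D_d\Div'u'$, the first $d-1$ equations of \eqref{prob} read
\begin{equation}\label{eq:tang}
u'_t-aD_d^2u'-\Delta'u'=F,\qquad |F|\le N\big(|f|+|D'\pi|+|D'Du|\big).
\end{equation}
There are no mixed derivatives on the left, so this system can be extended across $\{x_d=0\}$ with $u'$ and $F$ odd and $a$ even.

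The following lemma was suggested by the scaling argument of \cite{Dong} for second-order equations, and by the $L_2$-estimate of the Stokes pressure in \cite{LLP}.

\begin{lemma}\label{lem:red}
Let $\Omega=\R^d_+$. There are $\rho_1,N>0$, depending only on $d,\nu,K,q,K_0$, such that under {\rm(E)} and $A^\sharp_\infty\le\rho_1$, every solution of \eqref{prob} in $\cW_{q,\omega}$ satisfies
\[
\|e(u,\pi)\|\le N\|f\|+N\|D'^2u\|.
\]
\end{lemma}

\begin{proof}
Let $\cE=\|e(u,\pi)\|$ and $\rho=A^\sharp_\infty$. By \eqref{eq:helm}, $\cE\le N\|f\|+N\|D^2u\|$. For small $\rho$, Lemma \ref{lem:DK} applies to the extension of \eqref{eq:tang}. Together with $|D_d^2u_d|\le N|D'Du|$, it gives
\begin{equation}\label{eq:red1}
\cE\le N\big(\|f\|+\|D'Du\|+\|D'\pi\|\big).
\end{equation}

To estimate $D'\pi$, let $\cT_j=D_j(-\Delta)^{-1/2}$. Let $\tilde h$ be the extension of $h=f+\cL u$ with $\tilde h'$ even and $\tilde h_d$ odd in $x_d$. The formula for $\bP$ in the half space gives $D_i\pi=-\sum_j\cT_j\cT_i\tilde h_j$. For $i<d$, $\cT_i$ commutes with the reflection in $x_d$. Writing $1_\pm$ for the indicator of $\{\pm x_d>0\}$, we obtain
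\begin{equation}\label{eq:red2}
\|D_i\pi\|\le N\|\cT_i(1_+h)\|\le N\|f\|+N\|D'Du\|+N\|\cT_i(1_+A^{dd}D_d^2u)\| .
\end{equation}
For $\varepsilon\in(0,1)$ define
\[
W(t,x)=\begin{cases}u(t,x',x_d),&x_d>0,\\ -\varepsilon^{-1}u(t,x',-\varepsilon x_d),&x_d<0.\end{cases}
\]
Since $u=0$ on the boundary, the traces of $W$ and $DW$ from the two sides agree. Thus $W\in W^{1,2}_{q,\omega}((0,T)\times\R^d)$. A change of variables gives
\[
\|1_-D_d^2W\|=\varepsilon^{1-1/q}\|D_d^2u\|,\quad \|D'DW\|\le N_\varepsilon\|D'Du\|,\quad \|W_t\|+\|D^2W\|\le N_\varepsilon\cE .
\]
Extend $A^{dd}$ evenly. Because $\cT_iD_d=\cT_dD_i$, we have
\[
\cT_i(1_+A^{dd}D_d^2u)=A^{dd}\cT_dD_iD_dW+[\cT_i,A^{dd}]D_d^2W-\cT_i(1_-A^{dd}D_d^2W).
\]
We apply Lemma \ref{lem:comm} to the middle term and insert the result in \eqref{eq:red2} and \eqref{eq:red1}:
\[
\cE\le N\|f\|+N_\varepsilon\|D'Du\|+\big(N\varepsilon^{1-1/q}+N_\varepsilon\rho^\theta\big)\cE .
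\]
Choose first $\varepsilon$ and then $\rho_1$ so that the last term can be absorbed.

Finally, apply $\|D^2U\|_{L_q(\R^d)}\le N\|\Delta U\|_{L_q(\R^d)}$ to the odd extension of $u(t,\cdot)$, rescaled in $x_d$. This gives $\|D'Du\|\le\delta\|D^2u\|+N_\delta\|D'^2u\|$ for every $\delta>0$, and the lemma follows.
\end{proof}

We now consider tensors depending only on $t$. For $s\in(1,\infty)$, denote the following statement by $(\mathrm S_s)$.

\medskip
\noindent$(\mathrm S_s)$ For every $T$, every $A=A(t)$ satisfying (E), and every $f\in L_s$, problem \eqref{prob} in $\R^d_+$ has a unique solution in $\cW_s$, and $\|e(u,\pi)\|_{L_s}\le N(d,\nu,K,s)\|f\|_{L_s}$.
\medskip

It will be proved in Section \ref{sec:proof}. The next lemma is a local estimate with the pressure on the right-hand side, in the spirit of Seregin's estimate \cite{Ser} for constant viscosity.

\begin{lemma}\label{lem:holder}
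Let $s\in(1,2]$ and assume $(\mathrm S_s)$. Let $A=A(t)$ satisfy {\rm(E)}. Let $v\in W^{1,2}_s(Q_2^+)$ and $\nabla P\in L_s(Q_2^+)$ satisfy
\[
v_t-\cL v+\nabla P=0,\quad\Div v=0\quad\text{in }Q_2^+,\qquad v=0\quad\text{on }\{x_d=0\}.
\]
Then there are $\gamma=\gamma(d,s)\in(0,1)$ and $N=N(d,\nu,K,s)$ such that
\[
[D'^2v]_{C^{\gamma/2,\gamma}(Q_1^+)}\le NH,\qquad H=\|e(v,P)\|_{L_s(Q_2^+)}.
\]
The same holds with $Q_1,Q_2$ in place of $Q_1^+,Q_2^+$ and no boundary condition.
\end{lemma}

\begin{proof}
By the parabolic Poincar\'e inequality there is an affine map $\ell(x)$ such that $\|v-\ell\|_{W^{1,2}_s}\le NH$. Since $\Div v=0$, we have $|\Div\ell|\le NH$. In the boundary case, the trace theorem also gives $|\ell|\le NH$ on the flat boundary. We may therefore take $\ell$ solenoidal and, in the boundary case, of the form $x_d(c',0)$. After subtracting it, we have $\|v\|_{W^{1,2}_s}\le NH$.

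Consider the boundary case. Let $1<R_1<R_2\le2$. Let $\chi$ be smooth, equal to $1$ on $Q_{R_1}$, and zero near the parabolic boundary of $Q_{R_2}$. For $i<d$ put
\[
V=D_i(\chi v)-\Div(\chi v)e_i=\chi D_iv+(D_i\chi)v-(\nabla\chi\cdot v)e_i .
\]
This field is solenoidal and vanishes on $\{x_d=0\}$ and at the initial time. Since $(D_iv,D_iP)$ solves the homogeneous system,
\[
|V_t-\cL V+\nabla(\chi D_iP)|\le N\big(|v|+|Dv|+e(v,P)\big)1_{Q^+_{R_2}} .
\]
If $(v,P)$ is first mollified in $x'$, then $V\in\cW_s$ and $(\mathrm S_s)$ applies. Passing to the limit, we find
\[
\|D_iv\|_{W^{1,2}_s(Q^+_{R_1})}+\|\nabla D_iP\|_{L_s(Q^+_{R_1})}\le N\big(\|v\|_{W^{1,2}_s(Q^+_{R_2})}+\|\nabla P\|_{L_s(Q^+_{R_2})}\big).
\]
By iteration, for every $k\ge0$,
\begin{equation}\label{eq:iter}
\|D'^kv\|_{W^{1,2}_s(Q^+_{7/4})}+\|\nabla D'^kP\|_{L_s(Q^+_{7/4})}\le N_kH .
\end{equation}
On a cube, the supremum of a function is controlled by the $L_1$-norms of those derivatives which have order at most one in each variable. Hence $D'^kv$, $D'^kDv$ and $D'^{k+1}P$ are bounded by $N_kH$ in the mixed norm of $L_{s,\infty}(Q^+_{3/2})$.

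Let $z=D'^kv'$ with $k=2$ or $3$. Let $Z$ be the odd extension of $\chi z$, where $\chi$ corresponds to the radii $5/4$ and $3/2$. By \eqref{eq:tang} and the preceding bounds, $Z_t-aD_d^2Z-\Delta'Z$ has bounded support and $L_{s,\infty}$-norm at most $NH$. Choose $l<\infty$ so large that $\gamma=2-2/s-d/l>0$. Note that $\gamma<1$. Since $a=a(t)$, we can apply Lemma \ref{lem:DK} to the mollifications of $Z$ in $x$. This gives $\|Z_t\|_{L_{s,l}}+\|D^2Z\|_{L_{s,l}}\le NH$. By the parabolic Sobolev embedding, which follows from representing $Z$ by the heat kernel, $[Z]_{C^{\gamma/2,\gamma}}\le NH$.

Thus $D'^2v'$ and $D'^3v'$ satisfy the H\"older estimate. They vanish on the boundary, so they are also bounded by $NH$. The normal component is then estimated by means of
\[
D'^2v_d(t,x)=-\int_0^{x_d}D'^2\Div'v'(t,x',y)\,dy .
\]

In the interior case we translate $Q_2$ into the half space. The index $i=d$ is now allowed, so \eqref{eq:iter} holds for all spatial derivatives. Hence $D^2v$ is bounded by $NH$ in $W^{1,2}_{s,l}(Q_{3/2})$, and the same embedding applies.
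\end{proof}

\section{Proof of Theorem \ref{thm:half}}\label{sec:proof}

In Step 1 we prove the estimate for $p=q$, assuming $(\mathrm S_s)$ for a suitable $s<q$. In Step 2 we use this to establish $(\mathrm S_s)$ for all $s$. Step 3 completes the case $p=q$, and Step 4 is the extrapolation.

\begin{proof}[Proof of Theorem \ref{thm:half}]
\emph{Step 1.} Let $s\in(1,2]$, $\mu>1$, $q>s\mu$ and $\omega\in A_{q/(s\mu)}$, and assume $(\mathrm S_s)$. We claim that \eqref{eq:main} holds for solutions in $\cW_{q,\omega}$ if $\rho$ is small, where $\rho$ and $N$ depend only on $d,\nu,K,q,s,\mu$ and $[\omega]_{q/(s\mu)}$.

Extend $u,\pi,f$ by zero for $t<0$ and write $e=e(u,\pi)$. By the assumption on $\omega$, the functions $e$ and $f$ lie in $L_{s\mu}$ on bounded sets. Fix $t_0\le T$, $x_0\in\overline{\R^d_+}$, $r>0$ and $\kappa\ge16$. Put $R=\kappa r$ and $Q=Q_R^+(t_0,x_0)$. Let $\bar A(t)$ be the average of $A(t,\cdot)$ over $B_R^+(x_0)$, and let
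\[
g=f+(A^{\alpha\beta}-\bar A^{\alpha\beta})D_{\alpha\beta}u .
\]
Since $|A-\bar A|\le2K$, H\"older's inequality gives
\[
(|g|^s)_Q^{1/s}\le(|f|^s)_Q^{1/s}+N\rho^{1/(s\mu')}(e^{s\mu})_Q^{1/(s\mu)} .
\]

Decompose $(u,\pi)=(w,\pi_1)+(v,P)$. Here $(w,\pi_1)$ is given by $(\mathrm S_s)$ on $(t_0-R^2,t_0)\times\R^d_+$, with tensor $\bar A$ and right-hand side $g1_Q$. Then $(e(w,\pi_1)^s)_Q\le N(|g|^s)_Q$, and $(v,P)$ solves the homogeneous system with tensor $\bar A$ in $Q$.

If $x_{0,d}\ge R/8$, we apply the interior part of Lemma \ref{lem:holder}, rescaled, in $Q_{R/8}(t_0,x_0)$. Otherwise we apply the boundary part in $Q^+_{R/2}(t_0,(x_0',0))\subset Q$. In both cases the cylinder of half the radius contains $Q_r^+(t_0,x_0)$. Hence
\[
\osc(D'^2v,Q_r^+(t_0,x_0))\le N\kappa^{-\gamma}(e(v,P)^s)_Q^{1/s}.
\]
Adding the contribution of $w$, we get
\[
\osc(D'^2u,Q_r^+(t_0,x_0))\le N\kappa^{-\gamma}(e^s)_Q^{1/s}+N\kappa^{(d+2)/s}(|g|^s)_Q^{1/s}.
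\]
Consequently,
\[
(D'^2u)^\#\le N\big(\kappa^{-\gamma}+\kappa^{(d+2)/s}\rho^{1/(s\mu')}\big)\cM_{s\mu}e+N\kappa^{(d+2)/s}\cM_{s\mu}f .
\]
By \eqref{eq:FS} and Lemma \ref{lem:red}, if $\rho\le\rho_1$,
\[
\|e\|_{L_{q,\omega}}\le N\big(\kappa^{-\gamma}+\kappa^{(d+2)/s}\rho^{1/(s\mu')}\big)\|e\|_{L_{q,\omega}}+N\kappa^{(d+2)/s}\|f\|_{L_{q,\omega}} .
\]
The claim follows by taking $\kappa$ large and then $\rho$ small.

\emph{Step 2.} We prove $(\mathrm S_s)$ for all $s\in(1,\infty)$. Let $A=A(t)$, so that $A^\sharp_\infty=0$. By Lemmas \ref{lem:cont} and \ref{lem:red}, it is enough to show that solutions in $\cW_s$ satisfy
\begin{equation}\label{eq:tangential}
\|D'^2u\|_{L_s}\le N\|f\|_{L_s}.
\end{equation}
After mollifying in $x'$, we may assume that all tangential derivatives of $u$ belong to $\cW_s$.

Let $s=2$. For $k<d$, the zero extension of $D_ku(t,\cdot)$ is a solenoidal field in $W^1_2(\R^d)$. The real and imaginary parts of its Fourier transform are orthogonal to $\xi$. So (E) and Plancherel's theorem give
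\[
\int_{\R^d_+}A^{\alpha\beta}D_\beta D_ku\cdot D_\alpha D_ku\,dx\ge\nu\int_{\R^d_+}|DD_ku|^2dx .
\]
Multiply the system by $-\Delta'u$, which lies in $L_{2,\sigma}$, and integrate. We obtain $\nu\|DD'u\|_{L_2}^2\le\|f\|_{L_2}\|\Delta'u\|_{L_2}$, which proves $(\mathrm S_2)$.

For $s>2$, the estimate follows from Step 1, applied with $(\mathrm S_2)$, $q=s$, $\omega\equiv1$ and $1<\mu<s/2$.

Let $s<2$ and $\psi\in C_0^\infty((0,T)\times\R^d_+)$. By $(\mathrm S_{s'})$ with time reversed, there is a solenoidal $v\in W^{1,2}_{s'}$, vanishing on the boundary and at $t=T$, such that
\[
-v_t-(A^{\alpha\beta})^{\top}D_{\alpha\beta}v+\nabla P=\psi,\qquad\|D^2v\|_{L_{s'}}\le N\|\psi\|_{L_{s'}} .
\]
For $i,j<d$, the field $D_{ij}u$ solves \eqref{prob} with right-hand side $D_{ij}f$. We integrate by parts. The boundary terms and both pressures drop out, and
\[
\langle D_{ij}u,\psi\rangle=\langle D_{ij}f,v\rangle=\langle f,D_{ij}v\rangle .
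\]
This gives \eqref{eq:tangential}.

\emph{Step 3.} Let $q\in(1,\infty)$ and $[\omega]_q\le K_0$. Choose $s=\mu\in(1,2]$, depending only on $q$ and $K_0$, with $s\mu<q$ and $\omega\in A_{q/(s\mu)}$. Steps 1 and 2 give \eqref{eq:main} for $p=q$.

\emph{Step 4.} For general $p$, let $\Lambda$ be as in Theorem \ref{thm:extr}, and take $\rho$ from Step 3 for weights with $[\tilde\omega]_q\le\Lambda$. Given a solution in $\cW_{p,q,\omega}$, put $F(t)=\|e(u,\pi)(t)\|_{L_q}$ and $G(t)=\|f(t)\|_{L_q}$ on $(0,T)$, and $F=G=0$ elsewhere. If $F\in L_q(\tilde\omega)$, then $(u,\pi)$ is a solution in $\cW_{q,\tilde\omega}$, and Step 3 applies. Theorem \ref{thm:extr} yields \eqref{eq:main}. The tensors $\tau A+(1-\tau)\bI$ satisfy the same assumptions as $A$, so solvability follows from Lemma \ref{lem:cont}.
\end{proof}

\section{Estimates on domains}\label{sec:domain}

Let $\Omega$ be a bounded $C^{1,1}$ domain. We allow a bounded drift $b$ and consider
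\begin{equation}\label{prob:drift}
u_t-\cL u+b\cdot\nabla u+\nabla\pi=f\quad\text{in }\Omega_T .
\end{equation}

\begin{theorem}\label{thm:domain}
Let $p,q\in(1,\infty)$ and $[\omega]_p\le K_0$. There exists
\[
\rho=\rho(d,\nu,K,p,q,K_0,\Omega)>0
\]
such that the following holds under {\rm(E)} and Assumption \ref{ass} $(\rho,R_0)$, for any $R_0>0$. If $|b|\le K_1$ and $f\in L_{p,q,\omega}(\Omega_T)$, then \eqref{prob:drift} has a unique solution in $\cW_{p,q,\omega}(\Omega_T)$, and
\[
\|u\|_{W^{1,2}_{p,q,\omega}(\Omega_T)}+\|\nabla\pi\|_{L_{p,q,\omega}(\Omega_T)}\le Ne^{\lambda T}\|f\|_{L_{p,q,\omega}(\Omega_T)} .
\]
The constants $N$ and $\lambda$ depend only on $d,\nu,K,K_1,p,q,K_0,\Omega,R_0$.
\end{theorem}

Localization produces nonlocal terms. For smooth coefficients they are shown to be of lower order by differentiating $A$. We use Lemma \ref{lem:comm} instead.

\begin{proof}
In Steps 1--3 we take $p=q$ and $b=0$. We write $\|\cdot\|$ for the $L_{q,\omega}$-norm, and put $\cE=\|e(u,\pi)\|$ and $Y=\|u\|+\|Du\|$. The radius $r\le R_0/10$ will be small. Constants $N$ depend only on $d,\nu,K,q,K_0,\Omega$, while $N_r$ may also depend on $r$.

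\emph{Step 1: localization.} Cover $\overline\Omega$ by finitely many balls $B^k$ with bounded overlap. Each of them either has radius $r$ and center on $\partial\Omega$, or has radius comparable to $r$ and satisfies $4B^k\subset\Omega$. Take $\chi_k\in C_0^\infty(B^k)$ with $\chi_k\ge0$, $\sum\chi_k=1$ on $\overline\Omega$, and $|\nabla\chi_k|\le N/r$.

For small $r$, the set $G_k=\Omega\cap B^k$ is star-shaped with respect to a ball of radius comparable to $r$. Let $\cB_k$ be its Bogovskii operator \cite[Section III.3]{Galdi}. On functions of mean zero it satisfies $\Div\cB_kg=g$ and $\|\cB_kg\|_{L_q}\le Nr\|g\|_{L_q}$. It is bounded from $L_q(G_k)$ to $W^1_{q,0}(G_k)$ and from $W^1_{q,0}(G_k)$ to $W^2_{q,0}(G_k)$. Put
\[
u_k=\chi_ku-\cB_k(\nabla\chi_k\cdot u),\qquad\pi_k=\chi_k(\pi-(\pi)_{G_k}),\qquad\cE_k=\|e(u_k,\pi_k)\| .
\]
Then $u_k\in\cW_{q,\omega}$ and $\|D^2u_k-\chi_kD^2u\|\le N_rY$. With $h$ as in \eqref{eq:helm},
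\begin{equation}\label{eq:loc}
\partial_tu_k-\cL u_k+\nabla\pi_k=\chi_kf+\cK_kh+g_k,\qquad\|g_k\|\le N_rY .
\end{equation}
Here $\cK_k$ is the time-independent operator
\[
\cK_kh=(\pi-(\pi)_{G_k})\nabla\chi_k-\cB_k(\nabla\chi_k\cdot\bP h),\qquad\nabla\pi=(1-\bP)h .
\]
By Poincar\'e's inequality, the bound for $\cB_k$ and the bounded overlap, the operator $\cK=(\cK_k)_k$ from $L_q(\Omega)$ to $\ell_q(L_q(\Omega))$ has norm at most $N$, independently of $r$. It is compact by Rellich's theorem. The same inequalities and \eqref{eq:helm} give
\begin{equation}\label{eq:sum}
\Big(\sum_k\cE_k^q\Big)^{1/q}\le N\cE+N_rY,\qquad \cE\le N\|f\|+N\Big(\sum_k\cE_k^q\Big)^{1/q}+N_rY .
\end{equation}

\emph{Step 2: flattening.} We treat a boundary ball. For an interior ball the argument is the same, with $\Psi$ a translation. After a rigid motion, $B^k=B_r$, and $\Omega$ coincides in $B_{10r}$ with $\{x_d>\phi(x')\}$. We may assume that $\phi(0)=0$ and that $|D\phi|\le Nr$ and $|D^2\phi|\le N$ on $\R^{d-1}$. With a standard mollifier $\eta$, define the usual regularized flattening
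\[
\Psi(y)=\Big(y',\,y_d+\int\phi(y'-y_dz)\eta(z)\,dz\Big),\qquad y\in\R^d_+ .
\]
Then $|D\Psi-I|\le Nr$, $|D^2\Psi|\le N$ and $|D^3\Psi|\le N/y_d$. For small $r$, $\Psi$ maps $\R^d_+$ diffeomorphically onto $\{x_d>\phi(x')\}$. Put
\[
v_k=(\det D\Psi)(D\Psi)^{-1}(u_k\circ\Psi),\qquad P_k=\pi_k\circ\Psi .
\]
By Piola's identity $v_k$ is solenoidal. It is supported in $\overline{B^+_{2r}}$. The terms in $D^2v_k$ containing $D^3\Psi$ are bounded by $N|u_k\circ\Psi|/y_d$, so Hardy's inequality controls them. Thus $v_k\in\cW_{q,\omega}((0,T)\times\R^d_+)$, and
\begin{multline}\label{eq:flat}
\|\partial_tv_k-(\partial_tu_k)\circ\Psi\|+\|D^2v_k-(D^2u_k)\circ\Psi\|\\+\|\nabla P_k-(\nabla\pi_k)\circ\Psi\|\le Nr\cE_k+N_rY .
\end{multline}

Let $c(t)$ be the average of $A(t,\Psi(\cdot))$ over $B^+_{4r}$. Take $\zeta\in C_0^\infty(B_{3r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{2r}$ and $|\nabla\zeta|\le N/r$. The tensor
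\[
A_k=c+\zeta(A\circ\Psi-c)
\]
satisfies (E) on $\R^d_+$. Let $\varepsilon\in(0,1/2)$. On cylinders of radius less than $\varepsilon r$, its oscillation in $x$ is at most $N(\rho+\varepsilon)$. On larger cylinders, the average of $|A_k-c|$ is at most $N\rho\varepsilon^{-d-2}$. Optimizing in $\varepsilon$, we get
\begin{equation}\label{eq:Ak}
(A_k)^\sharp_\infty\le N\rho^{1/(d+3)} .
\end{equation}
So for small $\rho$, Theorem \ref{thm:half} applies to $(v_k,P_k)$ with the tensor $A_k$. By \eqref{eq:loc} and \eqref{eq:flat},
\[
\cE_k\le N\big(\|\chi_kf\|+\|\cK_kh\|+r\cE_k\big)+N_rY .
\]
For small $r$ we absorb $Nr\cE_k$ and sum the $q$-th powers. Then \eqref{eq:sum} gives
\begin{equation}\label{eq:step2}
\cE\le N\|f\|+N\|\cK\cL u\|+N_rY .
\end{equation}

\emph{Step 3: the nonlocal term.} Let $W_k$ be the odd extension of $v_k$, and extend $A_k$ evenly. Define $J_k:L_q(\R^d)\to L_q(\Omega)$ by $J_kF=1_{G_k}F\circ\Psi^{-1}$, where $\Psi$ is the $k$-th chart. For boundary charts the rotation of vector components is understood. The bounded overlap gives $\|\sum_kJ_kF_k\|^q\le N\sum_k\|F_k\|^q$. Since $\cL u=\sum_k\chi_k\cL u$, it follows from \eqref{eq:flat} and \eqref{eq:sum} that
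\[
\Big\|\cL u-\sum_kJ_k(A_kD^2W_k)\Big\|\le Nr\cE+N_rY .
\]
Let $\Phi_\delta$ denote mollification in $x$ at scale $\delta$, and write
\[
A_kD^2W_k=(1-\Phi_\delta)(A_kD^2W_k)+[\Phi_\delta,A_k]D^2W_k+A_kD^2\Phi_\delta W_k .
\]
The last term has norm at most $N_{r,\delta}Y$. The symbol of $\Phi_\delta$ satisfies the hypothesis of Lemma \ref{lem:comm} uniformly in $\delta$. By \eqref{eq:Ak}, the middle term has norm at most $N\rho^{\theta/(d+3)}\cE_k+N_rY$. For the first term, note that $\cK J_k$ is compact and that $(1-\Phi_\delta)^*\to0$ strongly on $L_{q'}(\R^d)$. Therefore the sum of operator norms
\[
o_r(\delta)=\sum_k\|\cK J_k(1-\Phi_\delta)\|
\]
tends to zero as $\delta\to0$, for fixed $r$. Altogether,
\[
\|\cK\cL u\|\le N\big(r+\rho^{\theta/(d+3)}+o_r(\delta)\big)\cE+N_{r,\delta}Y .
\]
We insert this in \eqref{eq:step2}. Choose $\rho$ and $r$ small, independently of each other, and then $\delta$ small. This gives $\cE\le N\|f\|+N_{r,\delta}Y$.

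\emph{Step 4: extrapolation.} From now on the constants may depend on all the parameters listed in the theorem. We move the drift to the right-hand side and use $\|Du\|\le\varepsilon\|D^2u\|+N_\varepsilon\|u\|$. For $0<t<T$ let
\[
F(t)=\|u_t\|_{L_q}+\|u\|_{W^2_q}+\|\nabla\pi\|_{L_q},\qquad G(t)=\|f\|_{L_q}+\|u\|_{L_q},
\]
and let $F=G=0$ elsewhere. The preceding steps apply on each interval $(0,\tau)$, with constants independent of $\tau$. We use them for weights with $[\tilde\omega]_q\le\Lambda$, which fixes $\rho$. Theorem \ref{thm:extr} then gives
\[
\int_0^\tau F^p\omega\,dt\le N\int_0^\tau G^p\omega\,dt\qquad\text{for all }\tau>0 .
\]
Multiply by $\lambda pe^{-\lambda p\tau}$ and integrate in $\tau$. This yields $\|e^{-\lambda t}F\|_{L_p(\omega)}\le N\|e^{-\lambda t}G\|_{L_p(\omega)}$. Moreover, for $0<t<T$,
\[
e^{-\lambda t}\|u(t)\|_{L_q}\le\int_0^te^{-\lambda(t-\tau)}e^{-\lambda\tau}F(\tau)\,d\tau\le\lambda^{-1}M_t(e^{-\lambda\,\cdot}F)(t).
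\]
For large $\lambda$ the contribution of $u$ to $G$ is absorbed, which proves the estimate. Lemma \ref{lem:cont} gives solvability.
\end{proof}

\begin{remark}
Nonzero initial values, boundary values and divergence are handled by a splitting $u=u_1+u_2$, as in \cite{DG}. Suppose that $u_1\in W^{1,2}_{p,q,\omega}$ attains these data. For instance, $u_1$ may solve the Stokes system with constant viscosity. Theorem \ref{thm:domain} then produces $u_2\in\cW_{p,q,\omega}$. Thus the admissible data do not depend on $A$.
\end{remark}

\section{Generalized Newtonian fluids}\label{sec:fluid}

Let $\Omega$ be a bounded $C^{1,1}$ domain and $\bD u=(Du+Du^\top)/2$. Consider
\begin{equation}\label{prob:fluid}
\begin{cases}
u_t+u\cdot\nabla u-\Div S(\bD u)+\nabla\pi=f,\quad\Div u=0&\text{in }\Omega_T,\\
u|_{\partial\Omega}=0,\qquad u(0,\cdot)=u_0 .
\end{cases}
\end{equation}
We impose the following condition on the stress.

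\medskip
\noindent\textbf{(N)} $S$ is a $C^1$ map of the symmetric matrices into themselves, $DS$ is bounded and Lipschitz, and $DS(E)[F]:F\ge\nu_0|F|^2$ for some $\nu_0>0$.
\medskip

An example is the Carreau law $S(E)=(\mu_\infty+\mu_1(1+|E|^2)^{(n-1)/2})E$, with $\mu_\infty,\mu_1>0$ and $0<n<1$. Let $\odot$ be the symmetrized tensor product. Then $\Div S(\bD u)=A^{\alpha\beta}(\bD u)D_{\alpha\beta}u$, where
\[
A^{\alpha\beta}_{ij}(E)=DS(E)[e_j\odot e_\beta]:(e_i\odot e_\alpha).
\]
This tensor is Lipschitz in $E$, with some constant $L$, and satisfies (E) uniformly in $E$.

Let $p,q\in(1,\infty)$ with $2/p+d/q\le1$. Put
\[
\omega(t)=|t|^{\frac p2(1-\frac dq)-1}\in A_p,\qquad X=(L_{q,\sigma},D(\cA))_{\frac12+\frac d{2q},\,p}\subset B^{1+d/q}_{q,p}(\Omega).
\]
For smooth $\Omega$, the space $X$ consists of the solenoidal fields in $B^{1+d/q}_{q,p}$ which vanish on $\partial\Omega$ \cite{Ama}. It contains fields with unbounded gradient. It is critical for the scaling $u\mapsto\lambda^{-1}u(\lambda^2t,\lambda x)$, which preserves the principal part of \eqref{prob:fluid}. For $p=q=d+2$ we have $\omega\equiv1$ and $B^{1+d/q}_{q,p}=W^{2-2/p}_p$.

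\begin{theorem}\label{thm:fluid}
Assume {\rm(N)}. Let $u_0\in X$, and let $f\in L_{p,q,\omega}(\Omega_T)$ for all $T<\infty$.
\begin{enumerate}
\item[(i)] There is a maximal time $T_*\in(0,\infty]$ such that, for every $T<T_*$, problem \eqref{prob:fluid} has a unique solution with $u\in W^{1,2}_{p,q,\omega}(\Omega_T)$ and $\nabla\pi\in L_{p,q,\omega}(\Omega_T)$.
\item[(ii)] There is $\rho_*=\rho_*(d,p,q,S,\Omega)>0$ with the following property. If $T_*<\infty$, then either $u$ is unbounded on $\Omega_{T_*}$, or $(\bD u)^\sharp_R\ge\rho_*$ on $\Omega_{T_*}$ for every $R>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following facts from trace theory \cite[Section 3.4]{PS}, \cite{MS}.
\begin{itemize}
\item The function $u_*=e^{-t\cA}u_0$ belongs to $W^{1,2}_{p,q,\omega}(\Omega_T)$ for every $T$.
\item Solenoidal fields in $W^{1,2}_{p,q,\omega}(\Omega_T)$ which vanish on $\partial\Omega$ belong to $C([0,T];X)$.
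\item On $\cW_{p,q,\omega}(\Omega_T)$, the norm of this embedding is bounded uniformly for $T\le1$.
\end{itemize}
We also have $X\subset(W^1_q,W^2_q)_{d/q,p}\subset W^1_q\subset L_\infty$. If $v=v^0+v^1$ and $r$ is small, Poincar\'e's inequality gives
\[
\osc(Dv,\Omega_r(x))\le Nr^{-d/q}\big(\|v^0\|_{W^1_q}+r\|v^1\|_{W^2_q}\big).
\]
Hence $\osc(Dv,\Omega_r(x))\le N\|v\|_X$. Since $D(\cA)$ is dense in $X$, this oscillation tends to zero with $r$, uniformly for $x\in\overline\Omega$ and for $v$ in compact subsets of $X$.

\emph{Existence.} Let $\rho$ be given by Theorem \ref{thm:domain}. Let $\Sigma$ be the closed ball of radius $\eta\le1$ in $\cW_{p,q,\omega}(\Omega_T)$, where $T\le1$. For $w\in\Sigma$ put $v=u_*+w$ and $A_w=A(\bD v)$. The set $u_*([0,1])$ is compact in $X$. So we can choose $\eta$ and $R_0$, independently of $T$, such that $(A_w)^\sharp_{R_0}\le\rho$ for all $w\in\Sigma$. Define $z=\Gamma w\in\cW_{p,q,\omega}$ by
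\[
z_t-A_w^{\alpha\beta}D_{\alpha\beta}z+\nabla\pi=f-\partial_tu_*+A_w^{\alpha\beta}D_{\alpha\beta}u_*-v\cdot\nabla v .
\]
By Theorem \ref{thm:domain}, with $N$ independent of $T\le1$ and of $w$,
\[
\|z\|_{W^{1,2}_{p,q,\omega}}\le N\Big(\|f\|_{L_{p,q,\omega}(\Omega_T)}+\|u_*\|_{W^{1,2}_{p,q,\omega}(\Omega_T)}+(1+\|u_0\|_X)^2\Big(\int_0^T\omega\,dt\Big)^{1/p}\Big).
\]
The right-hand side tends to zero with $T$. Thus $\Gamma$ maps $\Sigma$ into itself for small $T$.

By the Aubin--Lions lemma and reflexivity, $\Sigma$ is a compact convex subset of $L_1(0,T;W^1_q)$. Let $w_n\to w$ in this space, with $w_n\in\Sigma$. Then $A_{w_n}\to A_w$ boundedly and in measure, and the convective terms converge in $L_1(0,T;L_q)$. Hence every weak limit point of $\Gamma w_n$ solves the problem which defines $\Gamma w$. By uniqueness for that problem, $\Gamma$ is continuous. Schauder's theorem gives a fixed point $w$, and $u=u_*+w$ solves \eqref{prob:fluid}.

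The same argument works with $\omega\equiv1$ for initial data in the smaller space $X_1=(L_{q,\sigma},D(\cA))_{1-1/p,p}$. A solution in $W^{1,2}_{p,q,\omega}(\Omega_T)$ has $u(T)\in X_1$, so it can be continued beyond $T$ in the same class.

\emph{Uniqueness.} Let $u$ and $\tilde u$ be two solutions and $w=u-\tilde u$. Both are bounded, and $w\in W^1_1(0,T;L_2)$. We test the difference of the equations with $w$ and use (N) and $2\|\bD w\|^2_{L_2}=\|Dw\|^2_{L_2}$. This gives
\[
\frac d{dt}\|w\|_{L_2}^2+\nu_0\|Dw\|_{L_2}^2\le2\|\tilde u\|_{L_\infty}\|w\|_{L_2}\|Dw\|_{L_2}.
\]
By Gronwall's inequality $w=0$. This proves (i).

\emph{Continuation.} Let $\rho_*=\rho/(2L)$. Suppose that $T_*<\infty$, that $u$ is bounded, and that $(\bD u)^\sharp_{R}<\rho_*$ for some $R>0$. Then $A=A(\bD u)$ satisfies Assumption \ref{ass} $(\rho,R)$. For $T<T_*$, the field $u-u_*\in\cW_{p,q,\omega}(\Omega_T)$ solves \eqref{prob:drift} with $b=u$ and right-hand side
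\[
f-\partial_tu_*+\cL u_*-u\cdot\nabla u_*\in L_{p,q,\omega}(\Omega_{T_*}).
\]
Theorem \ref{thm:domain} bounds its norm uniformly in $T<T_*$. Hence $u\in W^{1,2}_{p,q,\omega}(\Omega_{T_*})$, and the solution continues beyond $T_*$. This contradicts maximality and proves (ii).
\end{proof}

\begin{remark}
Suppose that $D^2u\in L_{s,l}(\Omega_{T_*})$ with $s<\infty$ and $2/s+d/l\le1$. By the Poincar\'e and H\"older inequalities, $(\bD u)^\sharp_R\to0$ as $R\to0$. So a bounded solution can be continued under this Serrin-type condition. Here it matters that Assumption \ref{ass} involves an average in time, since the condition does not control the oscillation of $\bD u(t,\cdot)$ uniformly in $t$.
\end{remark}

\end{document}
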